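# An elementary proof of Tan's height inequality for curves over function fields

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of Tan's height inequality which uses neither the Miyaoka–Yau inequality nor semistable reduction.

Throughout, $f:S\to C$ is a relatively minimal fibration of genus $g\ge2$ from a smooth complex projective surface onto a smooth curve. We write $s$ for the number of its singular fibers, and $k=\mathbb C(C)$. A point $P\in S(\bar k)$ of degree $n=[k(P):k]$ determines a horizontal curve $E_P\subset S$ with normalization $\Gamma$. Its height and discriminant are
$$h_K(P)=\frac{K_{S/C}E_P}{n},\qquad d(P)=\frac{2g(\Gamma)-2}{n}.$$

After work of Szpiro, Parshin, Vojta, Esnault–Viehweg and Moriwaki, Tan found a bound for $h_K(P)$ which is explicit and linear in $g$. The later bounds $(1+\epsilon)d(P)+O(1)$ (see [Ya], [LZZ]) do not supply his constant term. The following proofs of his theorem, or of parts of it, are known to us.

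| Proof | Case treated | Main tools |
|---|---|---|
| Tan [Ta1] | the whole theorem | Miyaoka's inequality with $ADE$ curves, Kodaira–Parshin covers, invariants of semistable reduction [Ta2] |
| Liu [Li] | semistable and non-isotrivial, with strictness | Weil–Petersson geometry, Yau's Schwarz lemma |
| Shepherd-Barron, in [Ki]; also [LZ, Lemma 2.5] | semistable, without strictness | logarithmic Miyaoka–Yau inequality |

**Theorem A** (Tan). *Suppose that $f$ is non-trivial, and let $P\in S(\bar k)$. For semistable $f$,*
$$h_K(P)\le(2g-1)(d(P)+s)-K_{S/C}^2,$$
*with strict inequality when $s>0$. For non-semistable $f$,*
$$h_K(P)<(2g-1)(d(P)+3s)-K_{S/C}^2 .$$

All these assertions come from one slightly stronger inequality. Let $s'$ be the number of non-semistable fibers. We prove that, for every rational $\epsilon\in(0,1)$,
$$K_{S/C}^2+(1-\epsilon^2)\,h_K(P)\le(2g-1-\epsilon)\,\lambda,\qquad \lambda=d(P)+s+2s'. \tag{1}$$

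If (1) fails, Riemann–Roch produces a relative pluricanonical form over $\Gamma$ which vanishes to high order on one fiber. From its periods we build a subharmonic function on $\Gamma$ minus a finite set, and counting its zeros and poles gives a contradiction. The contribution of a non-semistable fiber is estimated by Fubini's theorem. Apart from textbook facts on curves, surfaces and subharmonic functions, everything is proved below.

The method descends from work of Viehweg and Zuo ([VZ], [MVZ, §2]). They bound the degrees of subsheaves of $f_*\omega_{S/C}^m$ by means of cyclic covers and Higgs bundles, and they observe that the extra degenerations of the cover do not count. Lemma 1.5 is a version of their bound which allows a pole and non-reduced fibers (for pairs, compare [Sh]). Lemma 1.2 is a special case of the Griffiths–Simpson negativity of Higgs subbundles, proved by hand. Lu, Tan and Zuo [LTZ] combined such bounds with Riemann–Roch to get the semistable canonical class inequality. A variable weight on a curve was used by Miyaoka [Mi], and Tan also obtains strictness by playing a linear term against a quadratic one. What we add is a direct proof of the bound which needs no theory of degenerating Hodge structures, its application to heights, and the treatment of non-semistable fibers in Section 3.

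## 1. Preliminaries

We begin with a classical remark (cf. [Be] and [Ta1, §1]).

**Lemma 1.1.** *If $f$ is non-trivial, then $d(P)+s\ge0$. If moreover $f$ is semistable and $s>0$, then $d(P)+s>0$.*

*Proof.* Hurwitz's formula gives $d(P)\ge2g(C)-2$. So we may assume $C=\mathbb P^1$, and we must exclude $s\le1$, as well as $s=2$ with $f$ semistable.

In these cases the set of regular values has universal cover $\mathbb P^1$ or $\mathbb C$. The period map is then constant by Liouville's theorem. By Torelli's theorem, $f$ is a fiber bundle over this set, with finite structure group since $g\ge2$.

If $s\le1$, the bundle is trivial, and so is $f$, by uniqueness of the relatively minimal model. If $s=2$, the bundle becomes trivial after a base change $t=u^e$. When $f$ is semistable, the minimal resolution of the pullback is relatively minimal and still has singular fibers. This contradicts the same uniqueness. **Q.E.D.**

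Next consider a holomorphic family of compact Riemann surfaces $Z_u$, possibly disconnected, over a disc with coordinate $u$. Identify all the spaces $H^1(Z_u,\mathbb C)$ with one space $V$. The constant Hermitian form
$$Q(\xi,\zeta)=i\int\xi\wedge\bar\zeta$$
is positive on $H^{1,0}(Z_u)$ and negative on its orthogonal complement $H^{0,1}(Z_u)$. On each of these two spaces put $\|\xi\|^2=|Q(\xi,\xi)|$.

The spaces $H^{1,0}(Z_u)$ form a holomorphic subbundle $H^{1,0}$ of the trivial bundle with fiber $V$. For a holomorphic section $\xi$ of it, write $\xi'=d\xi/du=D\xi+\theta\xi$, with $D\xi$ of type $(1,0)$ and $\theta\xi$ of type $(0,1)$. Where $\xi\ne0$, differentiating $Q(\xi,\xi)$ gives
$$\partial_u\partial_{\bar u}\log\|\xi\|^2=\frac{\|D\xi\|^2\|\xi\|^2-|Q(D\xi,\xi)|^2}{\|\xi\|^4}-\frac{\|\theta\xi\|^2}{\|\xi\|^2}\ \ge\ -\frac{\|\theta\xi\|^2}{\|\xi\|^2}, \tag{2}$$
with equality wherever $D\xi=0$. We count the constant $-\infty$ as a subharmonic function.

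**Lemma 1.2.** *Let $\eta$ be a nowhere vanishing holomorphic section of $H^{1,0}$. Then $\log(\|\eta\|\,\|\theta\eta\|)$ is subharmonic. If $\theta\eta\equiv0$, then $\log\|\eta\|$ is subharmonic.*

*Proof.* The second assertion follows from (2). For the first, it suffices to show that the Laplacian is nonnegative at each point $u_0$ where $\theta\eta\neq0$.

Near $u_0$, choose a holomorphic section $\xi$ of $H^{1,0}$ with
$$\xi(u_0)=\overline{\theta\eta(u_0)},\qquad D\xi(u_0)=0.$$
The second condition is arranged by subtracting $(u-u_0)\xi_1$, where $\xi_1$ is a holomorphic section with $\xi_1(u_0)=D\xi(u_0)$.

The function $q=\int\eta'\wedge\xi$ is holomorphic. Differentiating $\int\eta\wedge\xi=0$ shows that
$$q=\int\theta\eta\wedge\xi=-\int\eta\wedge\theta\xi .$$
By Cauchy–Schwarz, $|q|\le\|\theta\eta\|\,\|\xi\|$, with equality at $u_0$, and $|q|\le\|\eta\|\,\|\theta\xi\|$. Hence $\|\theta\eta\|/\|\eta\|\le\|\theta\xi\|/\|\xi\|$ at $u_0$. Moreover,
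$$\log(\|\eta\|^2\|\theta\eta\|^2)\ \ge\ \log|q|^2+\log\|\eta\|^2-\log\|\xi\|^2,$$
with equality at $u_0$. Both sides are smooth near $u_0$, and $\log|q|^2$ is harmonic there. So (2) gives, at $u_0$,
$$\partial_u\partial_{\bar u}\log(\|\eta\|^2\|\theta\eta\|^2)\ge-\frac{\|\theta\eta\|^2}{\|\eta\|^2}+\frac{\|\theta\xi\|^2}{\|\xi\|^2}\ge0 .$$
**Q.E.D.**

In statements about a point $x\in\Gamma$, the letter $u$ denotes a coordinate centered at $x$, and integrability refers to Lebesgue measure in $u$.

**Lemma 1.3.** *Let $T\subset\Gamma$ be finite and $j\in\{0,1\}$. Let $w|du|^j\not\equiv0$ be a nonnegative function ($j=0$) or conformal length element ($j=1$) on $\Gamma\setminus T$, with $\log w$ subharmonic. Suppose that $w|u|^{\nu_x-2}$ is integrable near each $x\in T$, where $\nu_x\in\mathbb R$. Then*
$$j(2g(\Gamma)-2)+\sum_{x\in T}\nu_x\ge0 .$$

*Proof.* The function $W=w|u|^{\nu_x}$ is subharmonic on a punctured disc around $x$. The mean value inequality on $|u-u_1|<|u_1|/2$ gives $W(u_1)\le\frac9\pi\int W|u|^{-2}$. So $W$ is bounded near $x$, and $\log W$ extends subharmonically across $x$.

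Take a nonzero meromorphic $1$-form $\omega$ on $\Gamma$. Then $\log(w|du|^j/|\omega|^j)$ is an integrable function on $\Gamma$. Its Laplacian is a measure of total mass zero, and is at least $-2\pi\big(\sum\nu_x[x]+j\operatorname{div}\omega\big)$. **Q.E.D.**

Now let $\tilde f:Y\to\Gamma$ be any fibration of a smooth projective surface with a section $E$. Assume that the support of every fiber $F_x$ has at most nodes, and let $\tilde s$ be the number of singular fibers. Note that $\tilde f$ is a submersion along $E$.

**Definition 1.4.** A nonzero rational section $\sigma$ of $K_{Y/\Gamma}^{\otimes m}$, $m\geq1$, is *admissible* if its only possible horizontal pole is $E$, of order less than $m$. In coordinates $(u,z)$ on $Y$, write $\sigma=\psi\,dz^m$. The *area function* of $\sigma$ is
$$A(x)=\int_{F_x}|\psi|^{2/m}\,i\,dz\wedge d\bar z .$$
It is finite and positive for all but finitely many $x$.

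**Lemma 1.5.** *Let $\sigma$ be admissible. Let $c_x$ $(x\in\Gamma)$ be real numbers, all but finitely many zero. Suppose that $A|u|^{c_x-2+\delta}$ is integrable near $x$ for every $x$ and every $\delta>0$. Then*
$$\sum_xc_x+\max\{2g(\Gamma)-2+\tilde s,\ 0\}\ge0 .$$

*Proof.* *Step* I. *An $m$-th root of $\sigma$.* Choose a finite set $T\subset\Gamma$ containing the critical values and the points with $c_x\ne0$. Enlarge it so that the curve $E\cup\operatorname{Supp}\operatorname{div}\sigma$ is étale over $\Gamma\setminus T$. Over $\Gamma\setminus T$, the surface $Y$ is then covered by charts $(u,z)$ in which $\psi=z^l\cdot(\text{unit})$. Here $l>-m$, and $l\ge0$ unless $z=0$ is an equation of $E$.

Let $Z$ be the normalized $m$-sheeted cover of this part of $Y$ on which
$$\eta=\sigma^{1/m}=\phi\,dz,\qquad\phi^m=\psi,$$
is single-valued. It has charts $(u,y)$ with $z=y^r$ and $\phi=y^{rl/m}\cdot(\text{unit})$, where $r=m/\gcd(m,l)$. Thus $Z\to\Gamma\setminus T$ is a smooth family of compact Riemann surfaces.

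Since $l>-m$, both $\phi\,dz$ and $z\phi$ are holomorphic in these charts. So is $\phi$ when $l\ge0$. In particular, $\eta$ is a nowhere vanishing holomorphic section of $H^{1,0}$, and $\|\eta\|^2=mA$.

*Step* II. *A bound for $\theta\eta$.* Let $x\in T$. Put $\kappa_x=1$ if $F_x$ is singular, and $\kappa_x=0$ otherwise. We claim that there is a constant $M$ such that, near $x$,
$$\|\theta\eta\|\le M|u|^{-\kappa_x}\|\eta\| . \tag{3}$$

Near each point of $F_x$, the field $u^{\kappa_x}\partial_u$ has a holomorphic lift to $Y$ tangent to $E$. This is clear where $\tilde f$ is a submersion. Any other point lies off $E$ and has coordinates with $u=z_1^az_2^b$, $a\geq1$, so $a^{-1}z_1\partial_{z_1}$ is such a lift. A partition of unity glues these lifts to a smooth lift $v$ on a neighborhood of $F_x$.

In the charts of Step I, write $v=u^{\kappa_x}(\partial_u+\beta\,\partial_z)$. If $z=0$ is an equation of $E$, then $\beta/z$ is smooth. The tensor $\bar\partial v$ is smooth, so it is bounded near the compact set $F_x$ in a fixed Hermitian metric on $Y$. It sends $\partial_{\bar z}$ to $u^{\kappa_x}\beta_{\bar z}\,\partial_z$. Since $\partial_z$ and $\partial_{\bar z}$ have the same length, we get
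$$|\beta_{\bar z}|\le M|u|^{-\kappa_x},$$
with $M$ independent of the chart.

The form $\tilde\eta=\phi\,(dz-\beta\,du)$ does not depend on the chart, being the $(1,0)$-form which restricts to $\eta$ on the fibers and annihilates $v$. It is smooth on $Z$ by the last paragraph of Step I, and
$$d\tilde\eta=du\wedge\big(\phi_u\,dz+d(\phi\beta)\big).$$
Differentiating periods by Cartan's formula, we see that $\eta'$ is represented by the restriction of $\phi_u\,dz+d(\phi\beta)$ to $Z_u$. The $(0,1)$-part of this restriction is $\phi\beta_{\bar z}\,d\bar z$. Hence, for every holomorphic $1$-form $\xi$ on $Z_u$,
$$\Big|\int\theta\eta\wedge\xi\Big|=\Big|\int\phi\beta_{\bar z}\,d\bar z\wedge\xi\Big|\le M|u|^{-\kappa_x}\|\eta\|\,\|\xi\| .$$
Taking $\xi=\overline{\theta\eta}$ proves (3).

*Step* III. *Counting.* Suppose that $\theta\eta\not\equiv0$, and put $w=\|\eta\|\,\|\theta\eta\|$. Then $w|du|$ is independent of the coordinate, and $\log w$ is subharmonic by Lemma 1.2. By (3), $w\le mM|u|^{-\kappa_x}A$ near $x\in T$. So Lemma 1.3 applies with $j=1$ and $\nu_x=c_x+\kappa_x+\delta$. Letting $\delta\to0$, we obtain
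$$2g(\Gamma)-2+\tilde s+\sum c_x\ge0.$$

If $\theta\eta\equiv0$, then $\log A$ is subharmonic by Lemma 1.2. Lemma 1.3 applies with $w=A$, $j=0$ and $\nu_x=c_x+\delta$, and gives $\sum c_x\ge0$. **Q.E.D.**

## 2. Proof of Theorem A for semistable fibrations

Assume that $f$ is non-trivial and semistable, so that $\lambda=d(P)+s$. Let $Y$ be the minimal resolution of $S\times_C\Gamma$, with projections $p:Y\to S$ and $\tilde f:Y\to\Gamma$. Put $L=p^*K_{S/C}$.

The singular points of $S\times_C\Gamma$ have the form $z_1z_2=u^e$. Hence $K_{Y/\Gamma}=L$, and the fibers of $\tilde f$ are reduced with at most nodes. The map $\Gamma\to E_P$ defines a section $E$ of $\tilde f$. For a fiber $F$ we have
$$L^2=nK_{S/C}^2,\qquad LE=nh_K(P),\qquad LF=2g-2,\qquad EF=1, \tag{4}$$
and adjunction gives $E^2=-nh_K(P)$. Since $\tilde s\le ns$, Lemma 1.1 yields
$$\max\{2g(\Gamma)-2+\tilde s,\ 0\}\le n(d(P)+s). \tag{5}$$

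**Theorem 2.1.** *Inequality* (1) *holds for non-trivial semistable $f$.*

*Proof.* Suppose that it fails for some $\epsilon$. Fix $x_0\in\Gamma$ over a regular value of $f$, and put
$$N=L+(1-\epsilon)E-\tau F_{x_0}.$$
By (4) and the value of $E^2$,
$$N^2=n\big(K_{S/C}^2+(1-\epsilon^2)h_K(P)\big)-2\tau(2g-1-\epsilon). \tag{6}$$
So we can choose a rational $\tau$ with $2\tau>n\lambda$ and $N^2>0$.

Let $m$ be large and divisible. Then $(K_Y-mN)F<0$, so $h^2(mN)=h^0(K_Y-mN)=0$. By Riemann–Roch, $mN$ has a nonzero section $\sigma$. As a rational section of $K_{Y/\Gamma}^{\otimes m}$, it has a pole of order at most $m(1-\epsilon)$ along $E$, no other pole, and a zero of order at least $m\tau$ along $F_{x_0}$. In particular, it is admissible.

Let $U$ be a small disc around any $x\in\Gamma$, and let $\delta>0$. By Fubini's theorem, up to a constant factor,
$$\int_UA\,|u|^{\delta-2}=\int_{\tilde f^{-1}(U)}|u|^{\delta-2}\,|\sigma\otimes du^m|^{2/m}. \tag{7}$$
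Here $\sigma\otimes du^m$ is an $m$-canonical form on $\tilde f^{-1}(U)$ whose only possible pole is $E$.

At a node of $F_x$ we have $u=z_1z_2$, and the density on the right is $O(|z_1z_2|^{\delta-2})$. At any other point of $F_x$ it is $O(|u|^{\delta-2}|z|^{2\epsilon-2})$ in suitable coordinates $(u,z)$. So (7) is finite. At $x_0$, the same argument applies to $\sigma/u^{m\tau}$, whose area function is $A|u|^{-2\tau}$.

Thus Lemma 1.5 applies with $c_{x_0}=-2\tau$ and all other $c_x=0$. With (5) it gives $2\tau\le n\lambda$, contrary to the choice of $\tau$. **Q.E.D.**

We can rewrite (1) as
$$K_{S/C}^2+h_K(P)\le(2g-1)\lambda-\epsilon\big(\lambda-\epsilon\,h_K(P)\big). \tag{8}$$
Letting $\epsilon\to0$ gives the first inequality of Theorem A. If $s>0$, then $\lambda>0$ by Lemma 1.1, and a small $\epsilon$ in (8) shows that the inequality is strict.

## 3. Proof of Theorem A for non-semistable fibrations

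Now assume $s'>0$. We prove (1) by the same argument, with two changes.

Let $Y_0$ be the minimal resolution of the normalization of $X=S\times_C\Gamma$. Let $E\subset Y_0$ be the section defined by $P$, and $L$ the pullback of $K_{S/C}$.

**Lemma 3.1.** $E^2\ge-nh_K(P)$.

*Proof.* The surface $X$ is a hypersurface in $S\times\Gamma$, and $\omega_{X/\Gamma}$ is the pullback of $\omega_{S/C}$. Hence $K_{Y_0/\Gamma}=L-\Delta$, with $\Delta$ supported over the singular locus of $X$, and therefore in fibers.

Write $\Delta=\Delta_+-\Delta_-$, where $\Delta_\pm$ are effective and have no common component. Normalization subtracts the effective conductor divisor from the canonical class, so $\Delta_-$ is exceptional for the resolution. In particular $L\Delta_-=0$. As the resolution is minimal,
$$0\le K_{Y_0/\Gamma}\Delta_-=-\Delta_+\Delta_-+\Delta_-^2\le\Delta_-^2 .$$
The intersection form on exceptional curves is negative definite, so $\Delta_-=0$. By adjunction, $E^2=-LE+\Delta E\ge-nh_K(P)$. **Q.E.D.**

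Blow up singular points of the supports of the fibers lying over the non-semistable fibers of $f$, until these supports have only nodes. No center lies on $E$, since the fibration is a submersion along a section. We obtain $\tilde f:Y\to\Gamma$ and $p:Y\to S$, and we keep the names $E$ and $L=p^*K_{S/C}$.

Lemma 3.1, (4) and (5) hold on $Y$. Over a smooth or semistable fiber of $f$, the surface $Y$ is exactly as in Section 2.

**Lemma 3.2.** *Let $\sigma$ be a nonzero section of $mL+m(1-\epsilon)E$, with area function $A$. If $\Gamma\to C$ has ramification index $e_x$ at $x$, then $A|u|^{2e_x-2}$ is integrable near $x$.*

*Proof.* Since $L=K_{Y/\Gamma}$ outside finitely many fibers, $\sigma$ is admissible. Choose coordinates in which $\Gamma\to C$ is $t=u^{e_x}$.

Locally on $Y$ we have $\sigma\otimes dt^m=\gamma\,(p^*\Omega)^m$. Here $\Omega$ is a holomorphic $2$-form on an open set of $S$, and $\gamma$ is a meromorphic function whose only possible pole is $E$, of order less than $m$. Since $p^*\Omega$ is holomorphic, $|\sigma\otimes dt^m|^{2/m}$ has finite integral near $F_x$. By Fubini's theorem, $A\,|dt/du|^2$ is integrable near $x$. **Q.E.D.**

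*Proof of* (1) *and of Theorem A.* Suppose that (1) fails, and define $N$ as in Section 2. By Lemma 3.1, formula (6) holds with $\ge$ in place of $=$. So there is again a rational $\tau$ with $2\tau>n\lambda\ge0$ and $N^2>0$, and Riemann–Roch gives a nonzero section $\sigma$ of some $mN$.

The hypothesis of Lemma 1.5 holds with
$$c_x=\begin{cases}-2\tau&\text{if }x=x_0,\\ 2e_x&\text{if the fiber of $f$ over the image of $x$ is not semistable},\\ 0&\text{otherwise.}\end{cases}$$
The middle case is Lemma 3.2, and the other two are the local estimate of (7).

The indices $e_x$ over a point of $C$ add up to $n$, so $\sum c_x=2ns'-2\tau$. Lemma 1.5 and (5) now give
$$2\tau\le n(d(P)+s)+2ns'=n\lambda,$$
a contradiction. This proves (1), and hence (8).

Finally, $\lambda\ge2s'>0$ by Lemma 1.1. Taking $\epsilon$ small in (8) and using $s'\le s$, we conclude that
$$K_{S/C}^2+h_K(P)<(2g-1)(d(P)+s+2s')\le(2g-1)(d(P)+3s).$$
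**Q.E.D.**
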